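\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Teich}{\mathcal T}
\newcommand{\hE}{\widehat E}
\newcommand{\hg}{\hat g}
\newcommand{\hA}{\hat A}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Ric}{\overline{\operatorname{Ric}}}
\newcommand{\half}{\tfrac12}

\title{Global CMC foliations in 2+1 gravity with matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 83C05, Secondary 53C50, 30F60.}

\begin{document}

\begin{abstract}
We consider 3-dimensional globally hyperbolic spacetimes with a closed Cauchy surface of genus $>1$, cosmological constant $\Lambda$, and arbitrary matter obeying the weak and strong energy conditions. Let $\Lambda>0$. If one Cauchy surface has mean curvature $>-\sqrt{2\Lambda}$ and the future singularities are at worst crushing, we prove that the whole future of some Cauchy surface is foliated by CMC surfaces. In particular no such singularities occur. The same holds for $\Lambda=0$ under the dominant energy condition, if the total energy of a leaf is less than $2\pi$. For every $\Lambda$, neither the conformal class nor the diameter of the leaves can degenerate in finite CMC time. Their Dirichlet energy obeys the vacuum estimate of Andersson, Moncrief and Tromba, with the exponent $\sqrt2$ lowered to $10/9$.
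\end{abstract}

\maketitle

\section{Introduction}

When mean curvature is used as time in a spatially compact spacetime, two global questions arise. One is whether the constant mean curvature (CMC) foliation exists for all the values allowed by the constraints. The other is whether it then covers the spacetime. In an expanding universe these are different questions, since the lapse may collapse and the leaves may accumulate on a noncompact limit slice. In 3+1 dimensions this is expected to happen inside black holes \cite{ES,Ren1}.

For vacuum spacetimes of dimension 2+1 and genus $>1$ which contain a CMC surface, Andersson, Moncrief and Tromba \cite{AMT} answered both questions affirmatively. Their proof rests on a pointwise bound for the second fundamental form. It bounds the lapse from below and controls the Dirichlet energy on Teichm\"uller space. The assumption of a CMC surface was later removed, and higher dimensional spacetimes of constant curvature were treated, in \cite{And1,BBZ,ABBZ}. The vacuum trajectories in Teichm\"uller space are studied in \cite{Bel,Mon}, and a vacuum problem with boundary in \cite{Su}.

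In this paper we allow arbitrary matter, subject only to energy conditions. No symmetry, curvature bound or asymptotic form is assumed, and pointwise bounds of the above kind are no longer available. We prove that for $\Lambda>0$ there is nevertheless no limit slice, and we construct a CMC foliation of the entire future. For $\Lambda=0$ we obtain the same result below an explicit energy threshold. We also extend the Dirichlet energy estimate of \cite{AMT} to all such matter, with a smaller exponent.

The closest earlier results with matter are the following. Galloway and Ling \cite{GL} construct CMC Cauchy surfaces in future timelike complete spacetimes of any dimension, starting from a Cauchy surface with mean curvature $H\ge\sqrt{2\Lambda}$ (in our normalization). They do not show that these surfaces cover the future. Creminelli, Senatore and Vasy \cite{CSV} treat initially expanding 2+1 spacetimes with $\Lambda>0$ and at worst crushing singularities. They show by mean curvature flow that the geometry approaches de Sitter space on average, leaving room for black holes in the remaining region. In genus $>1$ we rule out such singularities. Related obstructions to horizons and to null lines, which use the dominant energy condition, are due to Ida \cite{Ida} and to Galloway, Ling and Ohanyan \cite{GLO}. For the Einstein--wave map system, Choquet-Bruhat and Moncrief \cite{CBM} controlled the Dirichlet energy for small data. Our estimate requires no smallness.

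\subsection{Overview:}
Section \ref{sec:teich} recalls the Teichm\"uller distance and the Dirichlet energy, and gives the integral identity which takes the place of the pointwise bound. Section \ref{sec:grav} contains the evolution equations in scale invariant form, and subsection \ref{sec:graphs} the local theory of surfaces of prescribed mean curvature. The main results, Theorem \ref{thm:main} and Corollary \ref{cor:main}, are stated in section \ref{sec:global}.

Estimates for the area, the Dirichlet energy and the diameter are proved in subsection \ref{sec:est}. The central argument is in subsection \ref{sec:limit}. If the leaves stalled near a point, the rescaled area would decrease at a rate bounded below by the capacity of a small disc. In two dimensions this capacity decays only logarithmically, and the total loss of area would be infinite. The proof of the theorem is completed in subsection \ref{sec:proof}.

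\section{Teichm\"uller Space}\label{sec:teich}

Throughout, $\Sigma$ is a closed oriented surface of genus $>1$, with Euler characteristic $\chi$. A metric $g$ has scalar curvature $R$ and determines a point $[g]$ of the Teichm\"uller space $\Teich(\Sigma)$. The Teichm\"uller distance $d_{\Teich}$ is one half of the logarithm of the least quasiconformal dilatation in the homotopy class of the identity. The Dirichlet energy $\hE(g)$ is the least energy of a map homotopic to the identity from $(\Sigma,g)$ to a fixed hyperbolic surface. We need the following standard facts.

\begin{prop}[\cite{Gar,Tro}]\label{prop:teich}\
\begin{enumerate}
\item $d_{\Teich}$ is a complete Finsler distance. If the trace free part of $\dot g$ has eigenvalues $\pm2\mu$ relative to $g$, with $\mu\ge0$, then the speed of $[g]$ is at most
$$\sup_{\phi}\ \int_\Sigma \mu\,|\phi|_g\,dA\Big/\int_\Sigma|\phi|_g\,dA ,$$
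where $\phi$ runs over the nonzero holomorphic quadratic differentials.
\item $\hE$ is proper on $\Teich(\Sigma)$, and $\hE(g_1)\le e^{2d_{\Teich}([g_0],[g_1])}\hE(g_0)$. \qed
\end{enumerate}
\end{prop}

The first point holds because $\mu$ is the modulus of the Beltrami differential of $\dot g$. The inequality in the second holds because composition with a quasiconformal map multiplies energy by at most the dilatation.

\begin{lem}\label{lem:bochner}
Let $\phi\neq0$ be a holomorphic quadratic differential and $q=|\phi|_g$. Then
$$\int_\Sigma\Big(Rq+\frac{|\nabla q|^2}{q}\Big)dA=0 .$$
\end{lem}

\begin{proof}
Away from the zeros of $\phi$ we have $\Delta\log q=R$, that is, $\Delta q=Rq+|\nabla q|^2/q$. Integrate over the complement of small discs around the zeros. Since $q$ is Lipschitz, the boundary terms vanish in the limit.
\end{proof}

\section{2+1 gravity with matter}\label{sec:grav}

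Let $(M,\bar g)$ be a smooth, time oriented, globally hyperbolic spacetime with Cauchy surfaces diffeomorphic to $\Sigma$. All Cauchy surfaces below are smooth and spacelike. We define the stress energy tensor $\Theta$ by
$$\bar R_{ab}-\half\bar R\,\bar g_{ab}+\tfrac{\Lambda}{2}\,\bar g_{ab}=\Theta_{ab},$$
so that vacuum means $\bar R_{ab}=\Lambda\bar g_{ab}$, as in \cite{AMT}. For a unit timelike vector $v$, let $\rho=\Theta(v,v)$ and let $P$ be the trace of $\Theta$ on $v^\perp$. Then $\Ric(v,v)=P-\Lambda$. We assume throughout that
\begin{equation}\label{eq:energy}
\rho\ge0,\qquad P\ge0\qquad\text{for all } v .
\end{equation}
These are the weak and strong energy conditions for $\Theta$. The dominant energy condition implies $P\le2\rho$.

A Cauchy surface has future unit normal $T$, metric $g$, second fundamental form $K(X,Y)=\langle\bar\nabla_XT,Y\rangle$ with trace free part $K^\circ$, and mean curvature $H=\operatorname{tr}K$. Thus $H>0$ means expansion to the future, which reverses the time orientation of \cite{AMT}. We evaluate $\rho$ and $P$ on $T$. The Hamiltonian constraint is
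\begin{equation}\label{eq:ham}
\half R=\rho+\half|K^\circ|^2-\tfrac14(H^2-2\Lambda),
\end{equation}
and under a variation with velocity $NT$,
\begin{equation}\label{eq:var}
\dot g=2NK,\qquad \dot H=\Delta N-\big(\half H^2-\Lambda+|K^\circ|^2+P\big)N .
\end{equation}

A \emph{CMC foliation} is a smooth family of Cauchy surfaces $\Sigma_\tau$ with $H=\tau$, where $\tau$ runs over an interval. By \eqref{eq:ham} and Gauss--Bonnet, $\tau^2>2\Lambda$. If $\Lambda\ge0$ we put $\tau_*=\sqrt{2\Lambda}$ and consider foliations with $\tau>\tau_*$. Define
$$\kappa=\half\sqrt{\tau^2-2\Lambda},\qquad \sigma=-\log\big(\tau+\sqrt{\tau^2-2\Lambda}\big),\qquad S=-\log\kappa .$$
Then $d\sigma=-d\tau/(2\kappa)$ and $dS=\tau\,d\sigma/(2\kappa)$. If $\Lambda>0$, then $\sigma$ stays bounded as $\tau\searrow\tau_*$, while $S\to\infty$. The \emph{total energy} of a CMC leaf is
\begin{equation}\label{eq:total}
\EE=\int_\Sigma\big(\rho+\half|K^\circ|^2\big)dA=\kappa^2\Area(\Sigma,g)-2\pi|\chi| .
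\end{equation}

To construct a first CMC surface we need slightly more general families. We call a smooth family $\Sigma_\tau$ \emph{admissible} in either of two cases. The first is a CMC foliation, and then we put $f=0$. In the second, $\Lambda>0$, $\tau>\tau_*$ and $H=\tau-f$, where $f$ is a fixed smooth function on $M$ satisfying, along the leaves,
\begin{equation}\label{eq:adm}
0\le f\le2\tau_*,\qquad -Tf\ge\tau f .
\end{equation}
We identify the leaves with $\Sigma$ by their normal flow, so that $-\partial_\tau=NT$, and put
$$\hg=\kappa^2g,\qquad n=2\kappa^2N,\qquad |K^\circ|_g^2=2\kappa^2k^2,\quad k\ge0 .$$
Hats refer to $\hg$, and $\hA$ is the area of $\hg$.

\begin{lem}\label{lem:eqs}
On an admissible family we have $0<n\le1$ and
\begin{align}
\half\hat R&\ge k^2-1,\label{eq:R}\\
-\hat\Delta n+(2+W)\,n&=2,\qquad W\ge2k^2,\label{eq:lapse}\\
\partial_\sigma\hg&=\kappa^{-1}(nH-\tau)\,\hg+2n\kappa K^\circ .\label{eq:flow}
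\end{align}
The tensor $\kappa K^\circ$ has eigenvalues $\pm k$ relative to $\hg$. If $f=0$, then $\half\hat R+1=k^2+\rho/\kappa^2$ and $W=2k^2+P/\kappa^2$.
\end{lem}

\begin{proof}
We have $H^2\le\tau^2$, so \eqref{eq:ham} gives \eqref{eq:R}. Differentiating $H=\tau-f$ and using \eqref{eq:var} gives $-\Delta N+VN=1$, where
\begin{equation}\label{eq:V}
V=2\kappa^2+|K^\circ|^2+P+(-Tf-\tau f)+\half f^2 .
\end{equation}
This is \eqref{eq:lapse}, and the maximum principle gives $0<n\le1$. Equation \eqref{eq:flow} follows from \eqref{eq:var}, since $\partial_\sigma=-2\kappa\partial_\tau$ and $d\kappa^2/d\tau=\tau/2$.
\end{proof}

In particular the leaves move to the future as $\tau$ decreases.

\subsection{Graphs}\label{sec:graphs}
By \cite{BS}, any given Cauchy surface is the level $t=0$ of a splitting $M=\mathbb R\times\Sigma$, $\bar g=-\beta\,dt^2+g_t$, whose levels are Cauchy surfaces. The Cauchy surfaces are then exactly the spacelike graphs over $\Sigma$. Let $\nu=-\langle T,\partial_t\rangle/\sqrt\beta\ge1$. The next lemma is a case of Bartnik's interior gradient estimate \cite{Bar2}. We include the short proof.

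\begin{lem}\label{lem:grad}
Let $\HH$ be a smooth function on $M$, and let $a<b$. On a Cauchy surface contained in $\{t\ge a\}$ with $H=\HH$,
$$\nu\le\sqrt2\,\Big(\frac{b-a}{b-t}\Big)^m\qquad\text{where } t<b .$$
Here $m$ depends only on the slab $a\le t\le b$ and on the $C^1$ norm of $\HH$ there.
\end{lem}

\begin{proof}
Let $\pm\lambda$ be the eigenvalues of $K^\circ$, with $\lambda\ge0$. In the slab, the standard formulas for $\nu$ and $t$ (see \cite{Bar1} or \cite[\S3]{Ger1}) give
\begin{gather*}
\Delta\nu\ge2\lambda^2\nu-C(\nu^3+\lambda\nu^2),\qquad |\nabla\nu|\le\lambda\nu+C\nu^2,\\
|\Delta t|\le C\nu^2,\qquad c(\nu^2-1)\le|\nabla t|^2\le C\nu^2 .
\end{gather*}
The first two imply $\Delta\log\nu\ge\half|\nabla\log\nu|^2-C\nu^2$. At a maximum point of $\log\nu+m\log(b-t)$ we have $\nabla\log\nu=m\nabla t/(b-t)$, and hence
$$c\,(\half m^2-m)(\nu^2-1)\le C(1+m)\nu^2 .$$
For $m$ large this forces $\nu^2\le2$ at that point.
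\end{proof}

Where $\nu$ is bounded, $H=\HH$ is a uniformly elliptic quasilinear equation for the graph, and interior estimates \cite{GT} bound all derivatives. Its linearization is $-\Delta+V$ with $V=|K|^2+\Ric(T,T)+T\HH$. We therefore have the following \emph{continuation principle}. Suppose $\HH_s$ depends smoothly on $s$, and $V>0$ on every solution of $H=\HH_s$. Then a family of solutions can be continued in $s$ for as long as it stays in a compact subset of $M$. Its normal speed satisfies
\begin{equation}\label{eq:speed}
-\Delta N+VN=-\partial_s\HH_s .
\end{equation}

\section{Global existence}\label{sec:global}

Energy conditions are inherited by open subsets of $M$, so an existence theorem needs some assumption on the future boundary. Let $\Lambda\ge0$. A \emph{shield} for a Cauchy surface $\Sigma^0$ is an open set $B$, possibly empty, with the following properties:
\begin{itemize}
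\item $I^+(B)\subset B$ and $\overline B\subset I^+(\Sigma^0)$;
\item $\partial B$ is a smooth spacelike surface, not necessarily compact, with $H\le-\tau_*$;
\item every future incomplete timelike geodesic enters $B$.
\end{itemize}
The empty set is a shield exactly when $M$ is future timelike complete. A nonempty shield describes crushing singularities, for which one takes a superlevel set of a crushing function \cite{ES,CSV}.

\begin{thm}\label{thm:main}
Let $(M,\bar g)$ be a globally hyperbolic 2+1 spacetime with closed oriented Cauchy surfaces of genus $>1$, satisfying \eqref{eq:energy}.
\begin{enumerate}
\item\label{pt:exist} Let $\Lambda\ge0$. Suppose some Cauchy surface has $H>-\sqrt{2\Lambda}$ and has a shield $B$. Then for some $\tau_2$ there is a CMC foliation $\Sigma_\tau$, $\sqrt{2\Lambda}<\tau\le\tau_2$, disjoint from $B$.
\item\label{pt:cover} If $\Lambda>0$, every CMC foliation $\Sigma_\tau$, $\sqrt{2\Lambda}<\tau\le\tau_2$, covers all of $J^+(\Sigma_{\tau_2})$. The same is true for $\Lambda=0$, provided $P\le2\rho$ and $\EE<2\pi$ on one leaf.
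\item\label{pt:energy} For any $\Lambda$ and any two leaves of a CMC foliation, with $\tau<\tau_0$,
$$d_{\Teich}\big([g(\tau)],[g(\tau_0)]\big)\le\frac59\log Q,\qquad Q=\frac{\tau_0+\sqrt{\tau_0^2-2\Lambda}}{\tau+\sqrt{\tau^2-2\Lambda}},$$
and
$$Q^{-10/9}\,\hE(g(\tau_0))\le\hE(g(\tau))\le Q^{10/9}\,\hE(g(\tau_0)) .$$
\item\label{pt:geom} For any $\Lambda$, consider a CMC foliation over an interval on which $\sigma$ is bounded. For $\Lambda>0$ this includes $(\sqrt{2\Lambda},\tau_0]$. Then the metrics $\kappa^2g(\tau)$ have Gauss curvature $\ge-1$, area $\ge2\pi|\chi|$, and uniformly bounded area and diameter. The class $[g(\tau)]$ converges in $\Teich(\Sigma)$ at both ends of the interval.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
Let $M$ be as in Point \ref{pt:exist}. If $\Lambda=0$, assume also that its foliation satisfies the conditions of Point \ref{pt:cover}. Then $B$ is empty, so $M$ is future timelike complete. If moreover there are Cauchy surfaces $\Sigma^j$ with $\max_{\Sigma^j}t\to-\infty$ and $\min_{\Sigma^j}H\to\infty$, then all of $M$ is foliated by CMC surfaces, with $\sqrt{2\Lambda}<\tau<\infty$.
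\end{cor}

\begin{proof}
A nonempty future set meets $J^+(\Sigma_{\tau_2})$, and this region is covered by leaves disjoint from $B$. Hence $B$ is empty.

The treatment of the past end is standard, cf.\ \cite{AMT,Ger2}. Continue the foliation to increasing $\tau$. A leaf touching $\Sigma^j$ from the future would have $\tau\ge\min_{\Sigma^j}H$. So on bounded $\tau$-intervals the leaves stay in a compact set, and they exist for all $\tau\ge\tau_2$. A point lying to the past of all the leaves would be at Lorentzian distance at least some $d>0$ from each of them. But $\Ric(v,v)\ge-\Lambda$, so by the Raychaudhuri equation the past focal distance of $\Sigma_\tau$ tends to $0$ as $\tau\to\infty$. This is a contradiction.
\end{proof}

\begin{rem}
The spacetimes of \cite{AMT} with $\Lambda\ge0$ are future complete and satisfy all the hypotheses. To check the energy threshold, let $\Lambda=0$ and $\Theta=0$. Then $n\ge\half$ by \cite[Lemma 3.3]{AMT}, and Lemma \ref{lem:area} below gives $-d\EE/dS\ge\EE$. Thus $\EE/\tau$ is nondecreasing in $\tau$, and $\EE\to0$ as $\tau\to0$.

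The same inequality shows that $10/9$ cannot be replaced by any exponent less than $1$. Indeed, the Gauss map is a harmonic map onto a fixed hyperbolic surface \cite[\S4]{And2}, with energy $\half\int|K|^2dA=2\pi|\chi|+2\EE$. Unless $\EE=0$, this grows at least linearly as $\tau\to\infty$.
\end{rem}

\begin{rem}
Wave maps have $0\le P\le2\rho$. Points \ref{pt:energy} and \ref{pt:geom} therefore apply, for data of any size, to the 2+1 reduction of $U(1)$ symmetric vacuum spacetimes over $\Sigma$ \cite{CBM}. We do not prove that the development of given matter data has a shield. For some matter models the matter itself becomes singular in finite CMC time, as dust does in 3+1 dimensions \cite{Ren2}. We also do not know whether the bound $\EE<2\pi$ can be removed when $\Lambda=0$.
\end{rem}

\subsection{Estimates for the evolution problem}\label{sec:est}

In this subsection and the next, balls, gradients and integrals refer to $\hg$ unless stated otherwise. The first estimate is the familiar monotonicity of the reduced Hamiltonian, cf.\ \cite{FM}. Put
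\begin{equation}\label{eq:Phi}
\Phi=2\int_\Sigma(1-n)=\int_\Sigma Wn\ge0 .
\end{equation}
The two expressions agree by \eqref{eq:lapse}.

\begin{lem}[Area estimate]\label{lem:area}
On an admissible family, $\hA\ge2\pi|\chi|$. Where $\tau>0$ we have $d\hA/dS\le-\Phi$, with equality if $f=0$.
\end{lem}

\begin{proof}
The lower bound follows from \eqref{eq:R} and Gauss--Bonnet. By \eqref{eq:flow}, the logarithmic $S$-derivative of the area element is $2(nH-\tau)/\tau\le-2(1-n)$.
\end{proof}

\begin{lem}[Energy estimate]\label{lem:energy}
Along a CMC foliation, the Teichm\"uller speed of $[g]$ with respect to $\sigma$ is at most $5/9$.
\end{lem}

\begin{proof}
Let $q=|\phi|_{\hg}$ with $\phi\ne0$ holomorphic. By \eqref{eq:flow} and Proposition \ref{prop:teich}, it suffices to show that $\int nkq\le\frac59\int q$.

Lemma \ref{lem:bochner} and \eqref{eq:R} give
$$\int\Big(\frac{|\nabla q|^2}{q}+2(k^2-1)q\Big)\le0 .$$
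Multiplying \eqref{eq:lapse} by $4nq$ and integrating by parts gives
$$\int\Big(4q|\nabla n|^2+4n\langle\nabla n,\nabla q\rangle+8\big((1+k^2)n^2-n\big)q\Big)\le0 .$$
Add the two inequalities. Since $n\le1$, the three gradient terms have nonnegative sum. With $m=2n$ we obtain
\begin{equation}\label{eq:key}
\int(1+m^2)k^2q\le\int\big(2-(m-1)^2\big)q .
\end{equation}
By the arithmetic-geometric mean inequality,
$$nk=\frac{mk}{2}\le\frac{(1+m^2)k^2}{7}+\frac{7m^2}{16(1+m^2)} .$$
Hence \eqref{eq:key} gives $\int nkq\le\int h(m)\,q$, where
$$h(m)=\frac{7m^2}{16(1+m^2)}+\frac{2-(m-1)^2}{7} .$$
The identity $(45+48m)(1+m^2)-169m^2=(2m-3)^2(12m+5)$ shows that $m^2/(1+m^2)\le(45+48m)/169$ for $m\ge0$. Therefore
\begin{align*}
h(m)&\le\frac{651}{2704}+\frac27+\frac{21}{169}(m-1)-\frac{(m-1)^2}{7}\\
&\le\frac{651}{2704}+\frac27+\frac74\Big(\frac{21}{169}\Big)^2<0.241+0.286+0.028<\frac59 .\qedhere
\end{align*}
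\end{proof}

To control distances we use the second variation of length, as Hamilton did for the Ricci flow \cite[\S17]{Ham}. The resulting bound is singular at the ends of a geodesic. We deal with this by averaging over the endpoints, in the manner of the segment inequality of Cheeger and Colding \cite{CC}.

\begin{lem}[Diameter estimate]\label{lem:diam}
Consider an admissible family on an interval with endpoint $\tau_0$, containing $\tau_0$, on which $\sigma$ is bounded. If $f\neq0$, assume $\tau\le\tau_0$. Then the area $\hA$ and the diameter $D$ of $\hg$ are uniformly bounded.
\end{lem}

\begin{proof}
In Steps 1 and 2 we work on one leaf, and $C$ denotes a universal constant.

\emph{Step 1.} Let $\gamma:[0,l]\to\Sigma$ be a minimizing unit speed geodesic. The second variation formula and \eqref{eq:R} give
$$\int k^2\varphi^2\le\int(\varphi'^2+\varphi^2)$$
for all $\varphi$ vanishing at the endpoints. Put $\delta(u)=\min(1,u,l-u)$, and fix $u\in(0,l)$ with $\delta=\delta(u)$. Take $\varphi$ piecewise linear, equal to $1$ on $[u-\delta/2,u+\delta/2]$ and supported in $[u-\delta,u+\delta]$. Then $\int_u^{u+\delta/2}k^2\le6/\delta$, and so $\int_u^{u+\delta/2}k\le\sqrt3$.

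The integral of the function $1/\delta(\cdot)$ over $[u,u+\delta/2]$ is at least $1/3$. Covering $[r/2,r]$ by consecutive intervals of this kind, we find for $0<r<l$ that
\begin{equation}\label{eq:seg}
\int_{r/2}^{r}k\le C\Big(1+\int_{r/2}^r\frac{du}{\delta(u)}\Big)\le C\Big(1+D+\log\frac{l}{l-r}\Big).
\end{equation}

\emph{Step 2.} For almost all pairs $(x,y)$ there is a unique minimizing geodesic $\gamma_{xy}$. Let $d=d(x,y)$ and $Y=\iint e^{3d}$, the integral being over $\Sigma\times\Sigma$. We claim that
\begin{equation}\label{eq:avg}
\iint e^{3d}\Big(\int_{\gamma_{xy}}k\Big)\le C(1+D)\,Y .
\end{equation}
By symmetry it is enough to treat the half of $\gamma_{xy}$ adjacent to $y$. Use polar coordinates about $x$, and fix a direction with cut distance $l\le D$ and Jacobian $J(r)$. Put $\omega=e^{3r}J$. By \eqref{eq:seg} it suffices to prove
$$\int_0^l\log\frac{l}{l-r}\ \omega\,dr\le C(1+D)\int_0^l\omega\,dr .$$
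Let $\ell=\min(1,l/4)$. For $r\le l-\ell$ the logarithm is at most $\log(l/\ell)\le2+D$. Its integral over $[l-\ell,l]$ equals $\ell\,(1+\log(l/\ell))$. The curvature is at least $-1$, so $\omega'/\omega\le3+\coth r\le4+1/r$. Hence on $[l-\ell,l)$ the function $\omega$ is at most $C$ times its minimum over $[l-2\ell,l-\ell]$. This proves \eqref{eq:avg}.

By the Bishop--Gromov inequality and $\hA\ge2\pi|\chi|$, every unit ball has area at least $e^{-D}/C$. Using the unit balls about two points at distance $D$, we get $Y\ge e^{3(D-2)}e^{-2D}/C$. Thus
\begin{equation}\label{eq:DY}
D\le\log Y+C .
\end{equation}

\emph{Step 3.} Let $s=|\sigma-\sigma(\tau_0)|$ and $a=\max(0,\,d\log\kappa/ds)$. Then $\int(1+a)\,ds<\infty$ over the given interval. The trace term in \eqref{eq:flow} changes lengths at the relative rate $(1-n)\,d\log\kappa/ds$ if $f=0$, and at a smaller rate otherwise. So lengths grow at a relative rate at most $a+k$, and the area element at a relative rate at most $2a$.

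The function $Y$ is locally Lipschitz in $s$. By \eqref{eq:avg} and \eqref{eq:DY}, for almost every $s$,
$$\frac{d}{ds}\log Y\le C(1+a)(1+D)\le C(1+a)(C+\log Y).$$
Gronwall's inequality bounds $Y$. This bounds $D$ by \eqref{eq:DY}, and $\hA$ because $\hA^2\le Y$.
\end{proof}

\subsection{Absence of limit slices}\label{sec:limit}

For $\Lambda=0$ the time $\sigma$ is unbounded to the future, and Lemma \ref{lem:diam} gives no uniform bound. The next lemma is a substitute. Its proof uses a positive solution of a Schr\"odinger equation as a conformal factor, a device known from the theory of stable minimal surfaces \cite{FC}.

\begin{lem}\label{lem:loop}
On a CMC leaf with $P\le2\rho$, every noncontractible closed curve contains a point where $n>e^{-4}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:eqs}, $W\le\hat R+2$. Let $\tilde g=n\hg$ and $z=-\log n\ge0$. From \eqref{eq:lapse},
$$n\tilde R=\hat R-\hat\Delta\log n=\hat R-2-W+\frac2n+|\nabla z|^2_{\hg}\ge-4+\frac2n+|\nabla z|_{\hg}^2 .$$
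Consequently
$$\half\tilde R\ge(e^z-1)^2-1+\half|\nabla z|^2_{\tilde g}\ge z^2-1+\half|\nabla z|^2_{\tilde g}.$$

Pass to the annular cover of $\Sigma$ determined by the given curve. It contains a complete minimizing $\tilde g$-geodesic joining its two ends, and this geodesic meets the closed lift of the curve. Parametrize it by $\tilde g$-arclength, with a point of intersection at $0$. Apply the second variation formula with the piecewise linear function equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. This gives $\int_{-1}^1(z^2+\half z'^2)\le6$. Hence
$$z(0)^2\le\half\int_{-1}^1z^2+\int_{-1}^12|zz'|\le3+6\sqrt2<16 .\qedhere$$
\end{proof}

\begin{prop}\label{prop:limit}
Let $\Lambda\ge0$, and let $\Sigma_\tau$, $\tau_*<\tau\le\tau_1$, be an admissible family. If $\Lambda=0$, assume $P\le2\rho$ and $\EE(\tau_1)<2\pi$. Then $\min_{\Sigma_\tau}t\to\infty$ as $\tau\searrow\tau_*$.
\end{prop}

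\begin{proof}
Suppose not. The function $t$ increases along the normal flow. So for some $t_1$ the sets of points of $\Sigma$ with $t\le t_1$ at time $\tau$ are nonempty, compact and nested. Let $x$ be a common point. From now on $c$ and $C$ are positive constants independent of $\tau$.

\emph{Step 1: the lapse collapses near $x$.} The trajectory of $x$ is a timelike curve in a compact slab, so it has finite length. This length is $\int N(x)\,|d\tau|=\int(2n(x)/\tau)\,dS$. Therefore
\begin{equation}\label{eq:frozen}
\int^\infty n(x)\,dS<\infty .
\end{equation}

Apply Lemma \ref{lem:grad} with $b=t_1+2$. It bounds $\nu$, and hence $|\nabla t|_g$, where $t\le t_1+1$. So there is $r_0>0$ such that the $g$-ball of radius $3r_0$ about $x$ lies in $\{t\le t_1+1\}$ for all $\tau$. By interior estimates, the geometry of the leaves and the potential \eqref{eq:V} are uniformly bounded on the ball of radius $2r_0$. The Harnack inequality for $-\Delta N+VN=1$ \cite[Theorems 8.17, 8.18]{GT} now gives $N\le C(N(x)+1)$ on the ball of radius $r_0$.

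In the metric $\hg$ this is a ball $U$ of radius $\varepsilon=r_0e^{-S}$, and
$$\Area(U)\ge c\,e^{-2S},\qquad n\le C\big(n(x)+e^{-2S}\big)\ \text{ on }U .$$
Let $G$ be the set of times $S$ at which $n<e^{-5}$ on $\overline U$. By \eqref{eq:frozen}, the complement of $G$ has finite measure. We shall prove
\begin{equation}\label{eq:flux}
\Phi\ge c/S\qquad\text{for all large } S\in G .
\end{equation}
This gives $\int^\infty\Phi\,dS=\infty$, which contradicts Lemma \ref{lem:area}.

\emph{Step 2: proof of \eqref{eq:flux} for $\Lambda>0$.} Here $\sigma$ is bounded, so Lemma \ref{lem:diam} gives a uniform bound $D_0\ge1$ for the diameter. Put $w=1-n\ge0$. Then $-\hat\Delta w+2w=Wn\ge0$, and $w\ge\half$ on $\overline U$.

Let $r=d(x,\cdot)$ and
$$\psi(r)=\int_r^\infty\frac{e^{-2u}}{u}\,du .$$
The Laplacian comparison theorem gives $\hat\Delta r\le\coth r\le1+1/r$ in the barrier sense. Since $\psi'<0$, it follows that away from $x$, in the same sense,
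$$\hat\Delta\psi(r)\ge\psi''+\Big(1+\frac1r\Big)\psi'=\frac{e^{-2r}}{r}\ge2\psi(r).$$
The maximum principle on $\Sigma\setminus U$ gives $w\ge\psi(r)/(2\psi(\varepsilon))$ there. For large $S$ we thus have $w\ge\psi(D_0)/(2\psi(\varepsilon))$ on all of $\Sigma$, and $\psi(\varepsilon)\le1+\log(1/\varepsilon)\le2S$. Since $\Phi=2\int w$ and $\hA\ge2\pi|\chi|$, this proves \eqref{eq:flux}.

\emph{Step 3: proof of \eqref{eq:flux} for $\Lambda=0$.} By Lemma \ref{lem:area} and \eqref{eq:total}, $\EE\le2\pi-\eta$ for some fixed $\eta>0$. The positive part of the Gauss curvature has integral at most $\int(\half\hat R+1)=\EE$. We use Huber's isoperimetric inequality \cite{Hub,Top}. It says that a smooth disc with area $A$, boundary length $L$ and total positive curvature $\omega^+$ satisfies $L^2\ge2(2\pi-\omega^+)A$. So $L^2\ge2\eta A$ for every disc in $\Sigma$.

Let $u\in(e^{-5},e^{-4})$ be a regular value of $n$, and let $\Omega$ be a component of $\{n\le u\}$. By Lemma \ref{lem:loop}, every loop in $\Omega$ is contractible in $\Sigma$. In particular each boundary curve of $\Omega$ bounds a disc. One of these discs contains $\Omega$, for otherwise $\Sigma$ would be obtained from $\Omega$ by attaching discs and would be simply connected.

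Let $A(u)$ be the area of $\{n\le u\}$ and $L(u)$ the length of $\{n=u\}$. Summing over components gives $L(u)^2\ge2\eta A(u)$. On the other hand, by \eqref{eq:lapse} and \eqref{eq:Phi},
$$\int_{\{n=u\}}|\nabla n|=\int_{\{n\le u\}}\hat\Delta n\le\int_\Sigma Wn=\Phi .$$
The coarea formula and the Cauchy--Schwarz inequality give $L(u)^2\le\Phi A'(u)$. Thus $\Phi\,(\log A)'\ge2\eta$ at almost every $u\in(e^{-5},e^{-4})$. As $A$ is monotone, we may integrate to get
$$2\eta\,(e^{-4}-e^{-5})\le\Phi\,\log\frac{\hA}{\Area(U)}\le\Phi\,(2S+C),$$
which is \eqref{eq:flux}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Point \ref{pt:energy} follows from Lemma \ref{lem:energy} and Proposition \ref{prop:teich}, since $\log Q=\sigma(\tau)-\sigma(\tau_0)$. Point \ref{pt:geom} follows from \eqref{eq:R}, Lemmas \ref{lem:area}--\ref{lem:diam}, and the completeness of $d_{\Teich}$.

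For Point \ref{pt:cover}, the leaves are graphs which increase continuously as $\tau$ decreases. By Proposition \ref{prop:limit} they tend uniformly to infinity, so they cover $J^+(\Sigma_{\tau_2})$.

It remains to prove Point \ref{pt:exist}. Let $\Sigma^0=\{t=0\}$ be the given Cauchy surface, with mean curvature $H_0>-\tau_*$. Choose numbers $\tau_0>\tau_1>\tau_*$ with
$$\tau_0>\max H_0,\qquad \tau_1<2\tau_*+\min H_0 .$$
Let $\tau(s)$ decrease linearly from $\tau_0$ to $\tau_1$ on $[0,1]$, and from $\tau_1$ to $\tau_*$ on $[1,2]$. Define functions on $\Sigma$ by
$$\vartheta_s=(1-s)(\tau_0-H_0)+2s\tau_*\quad(s\le1),\qquad\vartheta_s=2\tau_*\quad(s\ge1).$$
Let $\zeta(t)=\exp(-\mu t/(1-t))$ for $t<1$, and $\zeta(t)=0$ for $t\ge1$. Put
$$f_s=\zeta(t)\,\vartheta_s,\qquad \HH_s=\tau(s)-f_s=(1-\zeta)\,\tau(s)+\zeta\,(\tau(s)-\vartheta_s).$$
The function $\tau(s)-\vartheta_s$ decreases from $H_0$ at $s=0$, through $\tau_1-2\tau_*$ at $s=1$, to $-\tau_*$ at $s=2$. So on $\{t\ge0\}$ and for $s<2$,
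\begin{equation}\label{eq:Hs}
\partial_s\HH_s<0,\qquad\HH_s>-\tau_* ,
\end{equation}
with one-sided derivatives at $s=1$.

We have $\vartheta_s\ge0$ and $|d\vartheta_s|\le C\vartheta_s$ uniformly in $s$, and $-\zeta'\ge\mu\zeta$ for $t\ge0$. On the slab $0\le t\le1$, every future unit timelike vector $v$ satisfies $v(t)\ge c>0$, and its spatial part is bounded by $Cv(t)$. Hence, if $\mu$ is large enough,
$$-v(f_s)\ge(\mu-C)\,v(t)\,f_s\ge\tau_0f_s\qquad\text{on }\{t\ge0\}.$$
By \eqref{eq:V}, any solution of $H=\HH_s$ in $\{t\ge0\}$ has $V\ge2\kappa^2>0$, where $\kappa$ is evaluated at $\tau(s)$.

For $s=0$ the surface $\Sigma^0$ is a solution. Continue it to a family $\Sigma^s$ on a maximal interval $[0,s_1)$, with $s_1\le2$. By \eqref{eq:speed} and \eqref{eq:Hs} we have $0<N\le C/\kappa^2$, so the surfaces move to the future. They never reach $\overline B$. Indeed, at a first point of contact $\Sigma^s$ would lie to the past of $\partial B$. Its mean curvature there would be at most that of $\partial B$, contradicting \eqref{eq:Hs}.

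Suppose $s_1<2$. Then $N$ is bounded. On the region swept out by the family the metric is $-N^2ds^2+g(s)$. So all the surfaces lie in
$$Z=\{p\in J^+(\Sigma^0)\setminus B:\ d_{\bar g}(\Sigma^0,p)\le L\}$$
for some $L$, where $d_{\bar g}$ is the Lorentzian distance.

The set $Z$ is relatively compact. To see this, let $p_j\in Z$, and write $p_j=\exp(l_jT(y_j))$ with $y_j\in\Sigma^0$ and $l_j\le L$. These geodesic segments avoid $B$, because $B$ is a future set. Pass to a subsequence with $y_j\to y$ and $l_j\to l$. If the normal geodesic from $y$ were not defined on $[0,l]$, it would be incomplete and would enter the open set $B$ before time $l$. The $j$-th segment would then meet $B$ for large $j$, which is impossible. Hence $p_j\to\exp(lT(y))$.

The continuation principle now extends the family beyond $s_1$, a contradiction. Therefore $s_1=2$.

For $1\le s<2$ the surfaces form an admissible family, with $f=2\tau_*\zeta(t)$ and $\tau_*<\tau\le\tau_1$. If $\Lambda=0$, then $f=0$ and this is the required CMC foliation. If $\Lambda>0$, Proposition \ref{prop:limit} gives $\tau_2>\tau_*$ such that the leaves with $\tau\le\tau_2$ lie in $\{t\ge1\}$. There $f=0$, so these leaves have constant mean curvature $\tau$. \qed

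\end{document}
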